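\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Tm}{T_{\rm max}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Logarithmic Keller-Segel system beyond the conjectured threshold]{Global boundedness of radial solutions to the logarithmic Keller-Segel system beyond the conjectured threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fully parabolic Keller-Segel system with logarithmic sensitivity $\chi\log v$ in a ball of $\R^d$, $d\ge3$. It has been conjectured that $\chi=d/(d-2)$ separates global existence from blow-up. For $d=3$ we prove that every radial solution is global and bounded whenever $\chi\le 10/3$. Thus, for radial solutions in three dimensions, boundedness holds in the whole conjectured range, and the value $3$ is not critical. In every dimension $d\ge3$ we obtain the same conclusion for $\chi<2/(\sqrt{2d-3}-1)$. In both cases, solutions are eventually bounded by a fixed multiple of their mass.
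\end{abstract}

\maketitle

\section{Introduction}

Cells that produce their own attractant tend to aggregate. If they respond to the signal according to the Weber-Fechner law, the attraction weakens where the signal is strong. Whether this prevents an aggregate from collapsing depends on a single dimensionless number, the sensitivity $\chi$.

This paper concerns the corresponding model of Keller-Segel type \cite{KS71}:
\begin{equation}\label{KS}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u-\chi\nabla\cdot(u\nabla\log v),\qquad & x\in\Omega,\ t>0,\\
\partial_t v=\Delta v-v+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega.
\end{array}
\right.
\end{equation}
Here $u$ is the cell density, $v$ is the signal concentration, $\chi>0$, and $\nu$ is the outward unit normal to the domain $\Omega\subset\R^d$.

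We first recall earlier work on global solvability. Winkler \cite{W11} constructed global classical solutions for $\chi<\sqrt{2/d}$, and Fujie \cite{F15} showed that they are bounded. This range was enlarged slightly by Lankeit \cite{L16} for $d=2$ and by Le \cite{Le} for $d\ge3$. Ahn-Kang-Lee \cite{AKL21} used a maximum principle in place of energy estimates. In convex domains they obtained global existence for $\chi\le4/d$ and boundedness for $\chi<4/d$. For $d=3$, the largest of these ranges is $\chi\le 4/3$.

Larger values of $\chi$ have been reached by weakening the solution concept or by changing the time scales. For $d=3$, there are global radial weak solutions if $\chi<\sqrt3$ \cite{SW11}, and global generalized solutions if $\chi<\sqrt8$ \cite{LW17}. When $\partial_tu$ is replaced by $\tau\partial_tu$ with $\tau$ sufficiently small, Fujie-Senba \cite{FS18} proved boundedness for $\chi<d/(d-2)$, and Winkler \cite{W22} found arbitrarily large growth for $\chi>d/(d-2)$. For radial solutions of the parabolic-elliptic system, Nagai-Senba \cite{NS98} proved global existence for $\chi<2/(d-2)$ and found blow-up for $\chi>2d/(d-2)$.

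Fujie and Senba conjectured that
\begin{equation}\label{CONJ}
\chi=\frac{d}{d-2}
\end{equation}
is the threshold between global existence and blow-up of classical solutions (see \cite{FS18} and the introduction of \cite{FS21}). Two facts point to this value. First, a point mass creates a signal $v\sim|x|^{2-d}$, and the equilibrium density $v^\chi$ is locally integrable exactly when $\chi<d/(d-2)$. Second, if the term $-v$ is neglected, there are singular steady states $v=c|x|^{-2/(\chi-1)}$, $u=-\Delta v>0$, exactly when $\chi>d/(d-2)$.

In this paper we show that radial solutions of \eqref{KS} in three dimensions stay bounded up to this value and also beyond it. With $r=|x|$, we compare the cumulative masses of $u$ and $v$ with the local value of $v$:
\begin{equation}\label{MN}
\begin{gathered}
M(r,t)=\int_0^r u(\rho,t)\rho^{d-1}d\rho,\qquad N(r,t)=\int_0^r v(\rho,t)\rho^{d-1}d\rho,\\
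m=\frac{M}{r^{d-2}v},\qquad n=\frac{N}{r^dv}.
\end{gathered}
\end{equation}
The pair $(m,n)$ solves a system with the scalar principal part $\partial_t-\Delta-2\nabla\log v\cdot\nabla$. The drift $\chi\nabla\log v$, which is the main obstacle, does not have to be estimated. At a point where $m$ touches a barrier, the first order contact condition determines $\nabla\log v$ in terms of $u/v$, and the problem reduces to the sign of a quadratic polynomial. A barrier for $m$ alone works for $\chi<1+\sqrt3$ when $d=3$. To go further, we construct an invariant region in the $(m,n)$-plane that shrinks as $r\to0$. The curvature of its boundary provides the missing dissipation.

Cumulative masses are a classical tool for radial chemotaxis problems \cite{JL92,NS98}. The above operator, and the idea of applying the maximum principle to quotients by $v$, are taken from \cite{AKL21}, where the quantity $u/v+\frac\chi2|\nabla\log v|^2$ is used.

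Throughout the paper we assume the following.

\begin{assumption}\label{ASS}
$\Omega=B_R(0)\subset\R^d$ with $d\ge3$. The functions $u_0\in\mathcal C(\overline\Omega)$ and $v_0\in W^{1,\infty}(\Omega)$ are radially symmetric, with $u_0\ge0$, $u_0\not\equiv0$ and $\min_{\overline\Omega}v_0>0$.
\end{assumption}

Our main result is the following.

\begin{theorem}\label{THM1}
Let $d=3$ and let Assumption~\ref{ASS} hold. If
\[
0<\chi\le\frac{10}{3},
\]
then the classical solution of \eqref{KS} exists globally in time, and
\begin{equation}\label{BDD}
\sup_{t>0}\left(\norm{u(\cdot,t)}_{L^\infty(\Omega)}+\norm{v(\cdot,t)}_{W^{1,\infty}(\Omega)}\right)<\infty.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{THM1} requires no smallness of the data and no separation of time scales. For radial solutions of \eqref{KS} in three dimensions, it confirms the conjectured boundedness for $\chi<3$ and shows that \eqref{CONJ} is not the threshold. In particular, no radial solution blows up for $3<\chi\le10/3$, although the singular steady states above exist in this range.
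\end{remark}

The simpler barrier gives a result in all dimensions.

\begin{theorem}\label{THM2}
Let $d\ge3$ and let Assumption~\ref{ASS} hold. If
\begin{equation}\label{RANGE}
0<\chi<\frac{2}{\sqrt{2d-3}-1},
\end{equation}
then the classical solution of \eqref{KS} exists globally in time and satisfies \eqref{BDD}.
\end{theorem}

\begin{remark}
The upper bound in \eqref{RANGE} exceeds both $4/d$ and $\sqrt{2/d}$ for every $d\ge3$.
\end{remark}

Our last result says that, for large times, the bound depends on the data only through the mass.

\begin{theorem}\label{THM3}
Under the hypotheses of Theorem~\ref{THM1} or of Theorem~\ref{THM2}, there is a constant $C$ depending only on $d$, $R$ and $\chi$ such that
\[
\limsup_{t\to\infty}\left(\norm{u(\cdot,t)}_{L^\infty(\Omega)}+\norm{v(\cdot,t)}_{W^{1,\infty}(\Omega)}\right)\le C\int_\Omega u_0 .
\]
\end{theorem}

\begin{remark}
The proofs use radial symmetry and the equality of the two diffusion coefficients in an essential way. They do not cover non-radial data or the case $\tau\ne1$. We do not determine the exact threshold, and we do not claim that $10/3$ is optimal.
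\end{remark}

Section~\ref{SEC2} contains the local theory and a boundedness criterion in terms of $M$. In Section~\ref{SEC3} we derive the system for $(m,n)$ and prove Theorem~\ref{THM2}. Theorem~\ref{THM1} is proved in Section~\ref{SEC4}, and Theorem~\ref{THM3} in Section~\ref{SEC5}. We write $\norm{\cdot}_q$ for the norm of $L^q(\Omega)$, and the value of $C$ may differ between occurrences.

\section{Local well-posedness and a boundedness criterion}\label{SEC2}

The following local existence result is \cite[Theorem 2.3]{L16}. Radial symmetry of the solution follows from uniqueness.

\begin{lemma}\label{LOCAL}
Let Assumption~\ref{ASS} hold and let $q>d$. There exist $\Tm\in(0,\infty]$ and a unique solution of \eqref{KS} with
\[
u,v\in\mathcal C(\overline\Omega\times[0,\Tm))\cap\mathcal C^{2,1}(\overline\Omega\times(0,\Tm)),\qquad v\in L^\infty_{\rm loc}([0,\Tm);W^{1,q}(\Omega)).
\]
It is radial, and positive for $t>0$. If $\Tm<\infty$, then $\norm{u(t)}_\infty+\norm{v(t)}_{W^{1,q}(\Omega)}$ is unbounded as $t\nearrow\Tm$.
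\end{lemma}

We use the standard estimates for the Neumann heat semigroup (see \cite[Lemma 1.3]{W10}). For $\tau>0$,
\begin{equation}\label{SG}
\begin{aligned}
\norm{e^{\tau\Delta}f}_\infty&\le C\big(1+\tau^{-\frac d{2q}}\big)\norm f_q, &&1\le q\le\infty,\\
\norm{\nabla e^{\tau\Delta}f}_q&\le C\big(1+\tau^{-\frac12-\frac d2(\frac1{q_1}-\frac1q)}\big)\norm f_{q_1}, &&1\le q_1\le q\le\infty,\\
\norm{e^{\tau\Delta}\nabla\cdot f}_\infty&\le C\big(1+\tau^{-\frac12-\frac d{2q}}\big)\norm f_q, &&1<q<\infty,
\end{aligned}
\end{equation}
and $\norm{\nabla e^{\tau\Delta}f}_q\le C\norm{\nabla f}_q$ for $2\le q<\infty$.

For $0<\tau\le1$, the Neumann heat kernel of $\Omega$ is at most $C\tau^{-d/2}e^{-|x-y|^2/(C\tau)}$ \cite[Theorem 3.2.9]{D89}. The average of this Gaussian over the sphere $|y|=\rho$ is symmetric in $|x|$ and $\rho$. It is at most $C\tau^{-d/2}$, and also at most $C\tau^{-1/2}\rho^{1-d}$. Hence, if $f$ is radial and vanishes for $|y|<\rho$, where $\rho\ge0$, then
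\begin{equation}\label{RAD}
|e^{\tau\Delta}f(x)|\le C\tau^{-\frac12}\big(\max\{|x|,\rho\}+\sqrt\tau\big)^{1-d}\norm f_1,\qquad 0<\tau\le1.
\end{equation}

\begin{lemma}\label{BASIC}
Let $r_0\in(0,R)$ and $t_0\in(0,\Tm)$. There is $L>0$ such that
\begin{equation}\label{LL}
\int_\Omega u\le L,\quad \int_\Omega v\le L,\quad \min_{\overline\Omega}v\ge\frac1L,\quad v(r_0,t)\le L\qquad\mbox{for }t\in[t_0,\Tm).
\end{equation}
If $\Tm=\infty$, $\int_\Omega u_0=1$ and $t_0$ is sufficiently large, then $L$ can be chosen to depend only on $d$, $R$ and $r_0$.
\end{lemma}

\begin{proof}
Integrating \eqref{KS} gives $\int_\Omega u=\int_\Omega u_0$ and $\int_\Omega v=e^{-t}\int_\Omega v_0+(1-e^{-t})\int_\Omega u_0$. Next,
\begin{equation}\label{DUH}
v(t)=e^{t(\Delta-1)}v_0+\int_0^te^{-\tau}e^{\tau\Delta}u(t-\tau)\,d\tau.
\end{equation}
This yields $v\ge e^{-t}\min v_0$. The heat kernel has a positive lower bound for $1\le\tau\le2$, so it also yields $v\ge c\int_\Omega u_0$ for $t\ge2$, with $c=c(d,R)>0$. Finally, \eqref{SG}, \eqref{RAD} and \eqref{DUH} give $v(r_0,t)\le e^{-t}\norm{v_0}_\infty+C(d,R,r_0)\int_\Omega u_0$. Both assertions follow.
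\end{proof}

The next lemma shows that any power gain over the critical rate $M\sim r^{d-2}$ prevents blow-up.

\begin{lemma}\label{CRIT}
Let $0<\varepsilon<1$, assume \eqref{LL}, and suppose that
\[
\mathcal M(t):=\sup_{0<r\le R}r^{-(d-2+\varepsilon)}M(r,t)
\]
is bounded on $[t_0,\Tm)$. Then $\Tm=\infty$ and \eqref{BDD} holds. Moreover, the upper limit of $\norm{u(t)}_\infty+\norm{v(t)}_{W^{1,\infty}(\Omega)}$ as $t\to\infty$ is bounded in terms of $d,R,\chi,\varepsilon,L$ and $\limsup_{t\to\infty}\mathcal M(t)$.
\end{lemma}

\begin{proof}
Fix $q$ with $d<q<d/(1-\varepsilon)$. For $i\ge0$, let $\rho_i=2^{-i}R$ and let $u_i$ be the restriction of $u$ to the shell $\{\rho_i/2<|x|\le\rho_i\}$. Then $\norm{u_i(t)}_1\le C\mathcal M(t)\rho_i^{d-2+\varepsilon}$. Interpolating \eqref{RAD} with the contractivity of $e^{\tau\Delta}$ in $L^1(\Omega)$, and using \eqref{SG}, we obtain for $0<\tau\le1$
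\[
\norm{\nabla e^{\tau\Delta}u_i(t)}_q\le C\mathcal M(t)\rho_i^{d-2+\varepsilon}\,\tau^{-\frac12}\Big[\tau^{-\frac12}(\rho_i+\sqrt\tau)^{1-d}\Big]^{1-\frac1q}.
\]
The substitution $\tau=\rho_i^2\sigma$ gives
\[
\int_0^\infty\tau^{-\frac12}\Big[\tau^{-\frac12}(\rho_i+\sqrt\tau)^{1-d}\Big]^{1-\frac1q}d\tau=C\rho_i^{1-d+\frac dq},
\]
and the integral converges because $(d-1)(q-1)>1$. The series $\sum_i\rho_i^{\varepsilon-1+d/q}$ converges by the choice of $q$. For $\tau\ge1$ we have $\norm{\nabla e^{\tau\Delta}u}_q\le CL$. Thus Duhamel's formula, started at any time $t_1\in[t_0,\Tm)$, gives
\begin{equation}\label{GRADV}
\norm{\nabla v(t)}_q\le Ce^{-(t-t_1)}\norm{\nabla v(t_1)}_q+C\Big(1+\sup_{[t_1,t]}\mathcal M\Big).
\end{equation}
By \eqref{LL}, it follows that $v$ is bounded in $W^{1,q}(\Omega)$ and that $\nabla\log v$ is bounded in $L^q(\Omega)$.

Now choose $q_1\in(d,q)$ and define $q_2$ by $1/q_2=1/q_1-1/q$. We write the first equation as $\partial_tu-\Delta u+u=u-\chi\nabla\cdot(u\nabla\log v)$. By \eqref{SG}, H\"older's inequality and $\norm u_{q_2}\le L^{1/q_2}\norm u_\infty^{1-1/q_2}$,
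\begin{equation}\label{UINF}
\norm{u(t)}_\infty\le e^{-(t-t_1)}\norm{u(t_1)}_\infty+C\Big(1+\sup_{[t_1,t]}\norm{\nabla v}_q\Big)\sup_{[t_1,t]}\norm u_\infty^{1-\frac1{q_2}}.
\end{equation}
Hence $u$ is bounded, and $\Tm=\infty$ by Lemma~\ref{LOCAL}. The bound for $v$ in $W^{1,\infty}(\Omega)$ follows from \eqref{SG} and \eqref{DUH}.

For the last assertion, let first $t\to\infty$ and then $t_1\to\infty$ in \eqref{GRADV} and \eqref{UINF}. The finite number $U=\limsup_{t\to\infty}\norm{u(t)}_\infty$ then satisfies $U\le CU^{1-1/q_2}$, where $C$ has the stated dependence. Finally, $\limsup_{t\to\infty}\norm{v(t)}_{W^{1,\infty}(\Omega)}\le CU$ by \eqref{SG} and \eqref{DUH}.
\end{proof}

\section{Global boundedness in general dimensions}\label{SEC3}

In this section we prove Theorem~\ref{THM2}. In addition to \eqref{MN}, we use the notation
\[
a=d-2,\qquad s=-\frac{r\partial_rv}{v},\qquad j=\frac{r^2u}{v}\ge0,\qquad p=2dn-2,\qquad f'=r\partial_rf.
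\]
For radial functions $f$ we define
\[
\PP f:=r^2\big(\partial_tf-\Delta f-2\nabla\log v\cdot\nabla f\big)=r^2\partial_tf-f''-(a-2s)f'.
\]
This operator satisfies
\begin{equation}\label{RULES}
\PP(fg)=f\PP g+g\PP f-2f'g',\qquad \PP\Phi(f)=\Phi_f\,\PP f-\Phi_{ff}\,(f')^2.
\end{equation}

\begin{lemma}\label{EQS}
For $0<r<R$ and $0<t<\Tm$, we have
\begin{equation}\label{FIRST}
m'=j-(a-s)m,\qquad n'=1-(d-s)n,
\end{equation}
and
\begin{equation}\label{SYS}
\PP m=(\chi s-2-m)j+r^2m,\qquad \PP n=m-p-nj,\qquad \PP\log v=j-s^2-r^2.
\end{equation}
\end{lemma}

\begin{proof}
The identities \eqref{FIRST} follow by differentiating \eqref{MN}. The second equation of \eqref{KS} gives the formula for $\PP\log v$. It also gives, for every radial function $g$,
\begin{equation}\label{QUOT}
\PP\Big(\frac gv\Big)=\frac{r^2}{v}(\partial_tg-\Delta g)-\frac gv(j-r^2).
\end{equation}
For $g=r^{-a}M$ we have $\partial_tg=r\partial_ru+\chi su$ and $\Delta g=r\partial_ru+2u$. For $g=r^{-d}N$ we have
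\[
\partial_tg=\frac{\partial_rv}{r}-g+\frac{mv}{r^2},\qquad \Delta g=\frac{\partial_rv}{r}+\frac{pv}{r^2}.
\]
Inserting these in \eqref{QUOT} yields the equations for $m$ and $n$.
\end{proof}

All barriers below are built from functions of the form
\begin{equation}\label{THETA}
\theta(r,t)=(A+Be^{-t})r^\varepsilon,\qquad A,B>0,\quad 0<\varepsilon<1.
\end{equation}
They satisfy
\begin{equation}\label{PTHETA}
\theta'=\varepsilon\theta,\qquad -\PP\theta\le\big[\varepsilon(\varepsilon+a-2s)+r^2\big]\theta.
\end{equation}

We shall work in a set $D=(0,r_0]\times[t_0,\Tm)$, with $L$ as in \eqref{LL}. Three observations control the parabolic boundary of $D$.
\begin{itemize}
\item On $\{r=r_0\}$, we have $m\le C$ and $C^{-1}\le n\le C$, where $C=C(d,r_0,L)$.
\item On every compact subinterval of $[t_0,\Tm)$, we have $m=O(r^2)$ and $p=O(r)$ uniformly as $r\to0$.
\item On $\{t=t_0\}$, the function $n$ lies between two positive constants.
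\end{itemize}
Consequently, each strict inequality $f<0$ that we claim below holds on $\{r=r_0\}$ if $A$ is large, depending only on $L$ and the fixed parameters. It holds on $\{t=t_0\}$ if $B$ is large, and it holds near $r=0$ locally uniformly in time. If such a claim fails, there is therefore a \emph{first contact point} $(r_1,t_1)$ with $0<r_1<r_0$ and $t_1>t_0$. At this point $f=0$, while $f\le0$ for $t\le t_1$. If $f$ is of class $\mathcal C^{2,1}$ near the point, then
\begin{equation}\label{CONTACT}
f'=0\quad\mbox{and}\quad\PP f\ge0\qquad\mbox{at }(r_1,t_1).
\end{equation}

We first show that decay of $m$ at the origin is sufficient for boundedness.

\begin{lemma}\label{MORREY}
Let $r_0\le1$, and suppose that $m\le\theta$ in $D$ for some $\theta$ of the form \eqref{THETA}. Then $\mathcal M$ is bounded on $[t_0,\Tm)$. In particular, $\Tm=\infty$ and \eqref{BDD} holds. Moreover, $\limsup_{t\to\infty}\mathcal M(t)$ is bounded in terms of $d,R,r_0,\varepsilon,L$ and $A$.
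\end{lemma}

\begin{proof}
Let $\tilde\theta=K(t)r^\varepsilon$, where $K(t)=\tilde A+\tilde Be^{-t}$ with $\tilde A\ge4A$ and $\tilde B\ge4B$ chosen large as above. We claim that $p<\tilde\theta$ in $D$. At a first contact point we have $p>0$ and $p'=\varepsilon p>0$. Thus $n>1/d$ and $n'>0$, and \eqref{FIRST} gives $s\ge d-1/n>0$. Since $m\le\tilde\theta/4$ and $\varepsilon(\varepsilon+a)+r^2\le d$, we obtain from \eqref{SYS} and \eqref{PTHETA} that
\[
\PP(p-\tilde\theta)\le2d(m-p)+d\tilde\theta\le-\frac d2\tilde\theta<0.
\]
This contradicts \eqref{CONTACT} and proves the claim. It follows that
\[
(\log N)'=\frac1n=\frac{d}{1+p/2}\ge d-\frac d2K(t)r^\varepsilon.
\]
Integrating from $r$ to $r_0$, we get $N(r,t)\le Ce^{CK(t)}r^d$. As $M$ is nondecreasing in $r$, we have for $r\le r_0/2$
\begin{align*}
M(r,t)&\le\frac1r\int_r^{2r}M(\rho,t)\,d\rho\le CK(t)r^{a+\varepsilon-1}\int_r^{2r}v(\rho,t)\,d\rho\\
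&\le CK(t)r^{a+\varepsilon-d}N(2r,t)\le CK(t)e^{CK(t)}r^{a+\varepsilon}.
\end{align*}
For $r\ge r_0/2$ we use $M\le CL$. Since $K(t)\to\tilde A$ as $t\to\infty$, the assertions follow from Lemma~\ref{CRIT}.
\end{proof}

\begin{proposition}\label{PROP1}
Let $\chi$ satisfy \eqref{RANGE}. There exist $\varepsilon\in(0,1)$ and $r_0\in(0,\min\{1,R\})$, depending only on $d$, $R$ and $\chi$, such that $m\le\theta$ in $D$ for some $\theta$ of the form \eqref{THETA}. The constant $A$ depends only on $d$, $R$, $\chi$ and $L$.
\end{proposition}

\begin{proof}
The maximum over $\beta\in\R$ of $8a\beta(1-\beta)-(\chi a-2\beta)^2$ equals
\[
a^2\Big(\frac{(2+\chi)^2}{2d-3}-\chi^2\Big),
\]
and this is positive by \eqref{RANGE}. Hence there is $\beta$, necessarily in $(0,1)$, with
\begin{equation}\label{BETA}
(\chi a-2\beta)^2<8a\beta(1-\beta).
\end{equation}
We claim that $f:=\log m+(1-\beta)\log v-\log\theta<0$ in $D$. Note that $mv^{1-\beta}=r^{-a}Mv^{-\beta}$ is bounded on $\{r=r_0\}$ by \eqref{LL}.

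At a first contact point, $m'/m=(1-\beta)s+\varepsilon$. By \eqref{FIRST}, this means $j/m=a+\varepsilon-\beta s$. From \eqref{RULES} and \eqref{SYS} we obtain
\[
\PP f\le Q_\varepsilon(s)-\beta j+2r^2,
\]
where
\[
Q_\varepsilon(s)=(\chi s-2)(a+\varepsilon-\beta s)+\big((1-\beta)s+\varepsilon\big)^2-(1-\beta)s^2+\varepsilon(a-2s).
\]
The polynomial $Q_0(s)=-\beta(\chi+1-\beta)s^2+(\chi a+2\beta)s-2a$ has discriminant $(\chi a-2\beta)^2-8a\beta(1-\beta)$, which is negative by \eqref{BETA}. So there are $\varepsilon\in(0,1)$ and $c>0$ such that $Q_\varepsilon\le-c$ on $\R$. If $2r_0^2<c$, we get $\PP f<0$, contrary to \eqref{CONTACT}. Thus $m\le v^{\beta-1}\theta\le L^{1-\beta}\theta$ in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM2}]
Combine Lemma~\ref{BASIC}, Proposition~\ref{PROP1} and Lemma~\ref{MORREY}.
\end{proof}

\section{Global boundedness in three dimensions}\label{SEC4}

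In this section we prove Theorem~\ref{THM1}. We have $d=3$, $a=1$ and $p=6n-2$, and we fix
\[
\varepsilon=\frac18,\qquad \delta=\frac1{300},\qquad r_0=\min\Big\{\frac R2,\frac1{50}\Big\}.
\]
The upper boundary of the invariant region is an elliptic arc continued by a horizontal line. It is given by
\[
F(n)=\sqrt{1-y^2},\qquad\mbox{where}\quad y=\max\Big\{1-\frac94n,\,0\Big\}\in[0,1).
\]
Thus $0<F\le1$, and $F=1$ for $n\ge4/9$. For $n<4/9$ we have
\begin{equation}\label{FF}
p=\frac23-\frac83y,\qquad \frac{nF_n}{F}=\frac{y}{1+y},\qquad \frac{n^2F_{nn}}{F}=-\frac1{(1+y)^2}.
\end{equation}

We begin with the algebraic inequality that is needed on the arc.

\begin{lemma}\label{ALG}
Let $0\le\chi\le10/3$, $0\le y<1$ and $\mu\ge0$. Put $p=\frac23-\frac83y$, and let $m>0$ satisfy $m\ge p-\frac1{100}$. Define
\[
W=\frac{3(1+5y)}{8(1-y)},\qquad J=\frac9{64}+\frac{9y\,(m-p)}{4(1-y^2)},
\]
and
\[
Q=\Big[\chi\Big(\frac98-\mu+y(W-\mu)\Big)-\frac74-\frac m{1+y}\Big]\mu-(W-\mu)^2-J.
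\]
Then $Q\le-1/700$.
\end{lemma}

\begin{proof}
If $y\ge1/4$, then $p\le0<m$, and so $J\ge9/64$. If $y\le1/4$, then $\frac{9}{4(1-y^2)}\le\frac{12}5$, and so $J\ge\frac9{64}-\frac{3y}{125}$. In both cases $J\ge1/8$, and
\begin{equation}\label{JJ}
4\Lambda J\ge\frac{39}{16}+\frac{11}8y,\qquad\mbox{where}\quad\Lambda:=\frac{13+10y}3.
\end{equation}
Indeed, $4\Lambda\cdot\frac9{64}=\frac{39}{16}+\frac{15}8y$, and for $y\le1/4$ we have $4\Lambda\cdot\frac3{125}\le\frac{62}{125}<\frac12$.

Since $Q$ is affine in $\chi$, it suffices to consider $\chi=0$ and $\chi=10/3$. For $\chi=0$ we have $Q\le-J\le-1/8$. For $\chi=10/3$,
\[
Q=-\Lambda\mu^2+\Big[2-\frac m{1+y}+\Big(2+\frac{10}3y\Big)W\Big]\mu-W^2-J.
\]
Let $h=\frac{11}8(1+2y)$. Then
\[
m-(2-h)(1+y)\ge\frac{19}{600}-\frac{13}{24}y+\frac{11}4y^2>0,
\]
because $\frac{169}{576}<\frac{209}{600}$. Hence $2-\frac m{1+y}\le h$. As $\mu\ge0$, we may replace $2-\frac m{1+y}$ by $h$ and then maximize over $\mu\in\R$. This gives $Q\le-\mathcal D/(4\Lambda)$, where
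\begin{align*}
\mathcal D&=4\Lambda(W^2+J)-\Big[h+\Big(2+\frac{10}3y\Big)W\Big]^2\\
&=\frac{10}3\Big(4-\frac{10}3y^2\Big)W^2-2\Big(2+\frac{10}3y\Big)hW+4\Lambda J-h^2.
\end{align*}
By \eqref{JJ} and the definitions of $W$ and $h$,
\begin{align*}
64(1-y)^2\mathcal D&\ge(120-100y^2)(1+5y)^2-(132+220y)(1+2y)(1+5y)(1-y)\\
&\qquad+(35-396y-484y^2)(1-y)^2\\
&=\big(120+1200y+2900y^2-1000y^3-2500y^4\big)\\
&\qquad-\big(132+1012y+1716y^2-660y^3-2200y^4\big)\\
&\qquad+\big(35-466y+343y^2+572y^3-484y^4\big)\\
&=23-278y+1527y^2+232y^3-784y^4.
\end{align*}
On $[0,1]$ we have $232y^3-784y^4\ge-552y^2$. Therefore
\[
64(1-y)^2\mathcal D\ge23-278y+975y^2\ge23-\frac{139^2}{975}>3.
\]
Thus $\mathcal D\ge3/64$. Since $4\Lambda\le92/3$, we conclude that $Q\le-9/5888<-1/700$.
\end{proof}

We now construct the invariant region.

\begin{proposition}\label{PROP2}
Let $d=3$ and $0<\chi\le10/3$. There is a function $\theta=(A+Be^{-t})r^{1/8}$, with $A$ depending only on $R$ and $L$, such that
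\begin{equation}\label{REGION}
m<\theta F(n)\qquad\mbox{and}\qquad p<\theta+\delta\qquad\mbox{in }D.
\end{equation}
\end{proposition}

\begin{proof}
Choose $A$ and $B$ so large that \eqref{REGION} holds on $\{r=r_0\}$ and on $\{t=t_0\}$, and suppose that it fails somewhere in $D$. Let $(r_1,t_1)$ be a first point at which one of the two inequalities becomes an equality. Both non-strict inequalities hold for $t\le t_1$. In what follows, all quantities are evaluated at $(r_1,t_1)$. By \eqref{PTHETA},
\begin{equation}\label{PT3}
-\PP\theta\le\Big[\frac18\Big(\frac98-2s\Big)+r^2\Big]\theta,\qquad\mbox{and}\qquad 2r^2\le\frac1{1250}.
\end{equation}

\smallskip
$\bullet$ \emph{The case $p=\theta+\delta$.}

Here $p'=\theta/8>0$, so $n'>0$. By \eqref{FIRST},
\[
s\ge3-\frac1n=\frac{3p}{p+2}\ge\frac{3\theta}{\theta+2}.
\]
Consequently,
\[
-\PP\theta\le\frac{\theta(18-39\theta)}{64(\theta+2)}+r^2\theta\le\frac{19\,\theta(1-2\theta)}{64(\theta+2)}\le\frac{19}{1024}.
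\]
Moreover $m\le\theta F\le\theta=p-\delta$, so \eqref{SYS} gives $\PP p\le6(m-p)\le-1/50$. Hence $\PP(p-\theta)<0$, which contradicts \eqref{CONTACT}.

\smallskip
In the remaining cases $m=\theta F(n)$. We first deduce from $\theta\ge p-\delta$ that
\begin{equation}\label{MLOW}
m\ge p-\frac1{100}.
\end{equation}
This is clear if $n\ge4/9$ or if $p\le\delta$. Otherwise, we use $F\ge1-y^2$ and \eqref{FF} to get
\[
m\ge(p-\delta)F\ge p-\delta-\Big(\frac23-\frac83y\Big)y^2\ge p-\frac1{300}-\frac1{162}\ge p-\frac1{100}.
\]
We set $\mu=j/m\ge0$.

\smallskip
$\bullet$ \emph{The case $m=\theta F(n)$ with $n\ge4/9$.}

Since $F\le1$, we have $m-\theta\le0$ for $t\le t_1$, with equality at $(r_1,t_1)$. So \eqref{CONTACT} applies to $f=m-\theta$. The condition $m'=m/8$ and \eqref{FIRST} give $s=\frac98-\mu$. By \eqref{SYS} and \eqref{PT3},
\[
\frac{\PP(m-\theta)}m\le\Big[\chi\Big(\frac98-\mu\Big)-\frac74-m\Big]\mu-\frac9{64}+2r^2.
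\]
The right-hand side is affine in $\chi$, and it is negative for $\chi=0$. As $p\ge2/3$, \eqref{MLOW} gives $m\ge13/20$. For $\chi=10/3$ the right-hand side is therefore at most
\[
\frac{27}{20}\mu-\frac{10}3\mu^2-\frac9{64}+2r^2\le\frac3{40}\Big(\frac{27}{20}\Big)^2-\frac9{64}+\frac1{1250}<0.
\]
This contradicts \eqref{CONTACT}.

\smallskip
$\bullet$ \emph{The case $m=\theta F(n)$ with $n<4/9$.}

Now $F$ is smooth near $n$, and \eqref{CONTACT} applies to $f=m-\theta F(n)$. Put $k=y/(1+y)$ and $\xi=n'/n$. The first order condition reads $m'/m=\frac18+k\xi$. By \eqref{FIRST}, we also have $m'/m=\mu-1+s$ and $\xi=\frac1n-3+s$. Note that $\frac1n-\frac{15}8=W$, with $W$ as in Lemma~\ref{ALG}. These relations give
\begin{equation}\label{XI}
\frac{\xi}{1+y}=W-\mu,\qquad s=\frac98-\mu+k\xi=\frac98-\mu+y(W-\mu).
\end{equation}
By \eqref{RULES}, \eqref{SYS}, \eqref{FF} and \eqref{PT3},
\begin{align*}
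\frac{\PP m}m&=(\chi s-2-m)\mu+r^2,\\
-\frac{\PP(\theta F)}m&\le\frac18\Big(\frac98-2s\Big)+r^2+\frac14k\xi-k\Big(\frac{m-p}n-m\mu\Big)-\frac{\xi^2}{(1+y)^2}.
\end{align*}
From \eqref{XI} we have
\[
\frac18\Big(\frac98-2s\Big)+\frac14k\xi=\frac\mu4-\frac9{64}.
\]
Also $1-k=\frac1{1+y}$ and $\frac kn=\frac{9y}{4(1-y^2)}$. Adding the two lines above, we obtain
\[
\frac{\PP(m-\theta F)}m\le\Big(\chi s-\frac74-\frac m{1+y}\Big)\mu-(W-\mu)^2-J+2r^2=Q+2r^2,
\]
with $J$ and $Q$ as in Lemma~\ref{ALG}. That lemma applies by \eqref{MLOW}, and it gives $Q+2r^2\le-\frac1{700}+\frac1{1250}<0$. This again contradicts \eqref{CONTACT}.

\smallskip
All cases are excluded, so \eqref{REGION} holds in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM1}]
Fix $t_0\in(0,\Tm)$ and take $L$ from Lemma~\ref{BASIC}. Since $F\le1$, Proposition~\ref{PROP2} gives $m\le\theta$ in $D$. Lemma~\ref{MORREY} then yields $\Tm=\infty$ and \eqref{BDD}.
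\end{proof}

\section{Long-time bounds}\label{SEC5}

In this section we prove Theorem~\ref{THM3}. The point is that the size of the solution at time $t_0$ enters the barriers only through the decaying term $Be^{-t}$.

\begin{proof}[Proof of Theorem~\ref{THM3}]
The system \eqref{KS} is invariant under $(u,v)\mapsto(cu,cv)$ for $c>0$, so we may assume that $\int_\Omega u_0=1$. By Theorem~\ref{THM1} or Theorem~\ref{THM2}, we have $\Tm=\infty$.

Let $\varepsilon$ and $r_0$ be as in Proposition~\ref{PROP2} or Proposition~\ref{PROP1}, respectively. They depend only on $d$, $R$ and $\chi$. By Lemma~\ref{BASIC}, we can choose $t_0$ so large that \eqref{LL} holds with $L=L(d,R,\chi)$. The relevant proposition then gives
\[
m\le(A+Be^{-t})r^\varepsilon\qquad\mbox{in }(0,r_0]\times[t_0,\infty),
\]
with $A=A(d,R,\chi)$. By Lemma~\ref{MORREY}, $\limsup_{t\to\infty}\mathcal M(t)\le C(d,R,\chi)$. The last assertion of Lemma~\ref{CRIT} completes the proof.
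\end{proof}

\end{document}
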